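# Motif Sparsifiers of Optimal Size via Sampling with Product Weights

Claude

*Autonomous unpublished manuscript*

**Abstract**

A *motif sparsifier* of a graph is a reweighted subgraph that preserves, for every cut, the total weight of the copies of a fixed connected pattern (a triangle, for example) that cross the cut. The weight of a copy is the product of its edge weights. Kapralov, Makarov, Silwal, Sohler and Tardos showed that $\epsilon^{-2}n\,\mathrm{polylog}(n)$ edges suffice for relative error $\epsilon$ on $n$ vertices. We show that the optimal size is $\Theta(n/\epsilon^2)$ for every fixed motif, when $n$ is large in terms of $\epsilon$. One subgraph with $O(n/\epsilon^2)$ edges serves all motifs of bounded size, and it also preserves their motif Laplacians spectrally.

The upper bound comes from a sampling theorem for polynomials. Take a multi-affine polynomial of degree $r$ whose coefficients are seminorms or positive semidefinite forms on $\mathbb{R}^d$. Its value at the all-ones vector is matched, within $1\pm\epsilon$, at a nonnegative vector with $O(r^2d/\epsilon^2)$ nonzero entries. For Laplacians, and for cuts of motifs with at most three vertices, the construction is deterministic and runs in polynomial time. For cuts of larger motifs we prove existence only.

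## 1 Introduction

Small recurring subgraphs, or motifs, are a standard way to describe a network (Milo *et al.*, 2002). Several clustering methods judge a cut by the number of motifs it separates, and search for good cuts using an associated Laplacian (Benson *et al.*, 2016; Tsourakakis *et al.*, 2017). We ask how many edges of a graph are needed to retain this information.

When the motif is a single edge, the answer is known. Non-uniform sampling gives $O(\epsilon^{-2}n\log n)$ edges, for cuts (Benczúr and Karger, 1996) and for the Laplacian (Spielman and Srivastava, 2011). Batson *et al.* (2012) removed the logarithm, and $\Omega(n/\epsilon^2)$ edges are necessary even for cuts (Andoni *et al.*, 2016). Linear size is also attainable for sums of positive semidefinite matrices (de Carli Silva *et al.*, 2016) and for row sampling in the $\ell_1$ norm (Reis and Rothvoss, 2026). Jambulapati *et al.* (2023) obtained nearly linear size for sums of norms. In all these problems, the quantity to be preserved is *linear* in the weights.

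Kapralov *et al.* (2022) introduced motif cut sparsifiers and constructed them with $\tilde O(n/\epsilon^2)$ edges. Jiang and Peng (2026) studied faster, quantum constructions for triangles. To our knowledge, it has remained open whether the logarithmic factors in the size are needed, even for triangles.

The difficulty is that a motif cut is a *polynomial* in the edge weights. As Kapralov *et al.* point out, one cannot simply select and reweight a few copies of the motif. The chosen weights need not be products of edge weights, and the edges of the chosen copies may form additional copies. The linear-size methods do not apply directly either. The method of Batson *et al.* builds a sum from zero one term at a time, whereas a single edge creates no triangle. The method of Reis and Rothvoss changes many weights at once, and uses the convexity of the set of acceptable changes.

We remove the logarithms by using the fact that a motif cut is affine in each edge weight *separately*. We start with the whole graph and repeatedly either delete one edge or double its weight. The edge is chosen by an analogue of the leverage score, measured against an upper and a lower barrier.

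Several ingredients have earlier sources. The use of two barriers is due to Batson *et al.* (2012). Repeated deletion and doubling appears in Talagrand (1990), and Kapralov *et al.* (2022) also sparsify by a constant factor at a time. Our potential is built from the volume of a Minkowski difference. Reis and Rothvoss (2026) brought this quantity to sparsification, and exploited its convexity under the subtraction of a segment. We use it on both sides, with general symmetric convex sets in place of segments, to control a single coordinate move.

### 1.1 Basic Notation

Throughout, $\epsilon\in(0,1)$ is the error tolerance and $[m]=\{1,\dots,m\}$. For $\mathbf w\in\mathbb R^m$ and $I\subseteq[m]$, write $\mathbf w^I=\prod_{e\in I}w_e$. The all-ones vector is $\mathbf 1$, and $\mathbf 1_S$ is the indicator of a set $S$.

Let $G$ be a simple graph on $[n]$, directed or undirected, with positive edge weights $c_e$. A *motif* $M$ is a connected graph of the same kind with at least two vertices; connectivity ignores directions. A *copy* of $M$ is a subgraph of $G$ isomorphic to $M$, not necessarily induced. We identify a copy with its edge set $I$, and write $U(I)$ for its vertex set. Its weight is $\mathbf c^I$. With sums running over all copies, define

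$$
\mathrm{cut}_{G,M}(S)=\sum_I \mathbf c^I\cdot\mathbb 1\big[\,U(I)\text{ meets both }S\text{ and }[n]\setminus S\,\big],
$$

$$
Q_{G,M}(\mathbf x)=\sum_I \mathbf c^I\sum_{\{u,v\}\subseteq U(I)}(x_u-x_v)^2 .
$$

The second expression is the quadratic form of the motif Laplacian. A reweighted subgraph $H$ of $G$ is an *$\epsilon$-cut sparsifier for $M$* if

$$
(1-\epsilon)\,\mathrm{cut}_{G,M}(S)\le \mathrm{cut}_{H,M}(S)\le(1+\epsilon)\,\mathrm{cut}_{G,M}(S)\qquad\text{for all }S\subseteq[n].
$$

It is an *$\epsilon$-spectral sparsifier for $M$* if the same inequalities hold between $Q_{H,M}(\mathbf x)$ and $Q_{G,M}(\mathbf x)$ for all $\mathbf x\in\mathbb R^n$.

**Systems of Seminorms and Forms.** We will preserve several functions at once. A *system of dimension $d$* is a finite list of spaces $\mathbb R^{d_1},\mathbb R^{d_2},\dots$ with $\sum_i d_i=d$, each marked as either *seminorm type* or *quadratic type*. Let $\mathcal C$ be the cone of tuples whose $i$th component is, according to type, a seminorm or a positive semidefinite quadratic form on $\mathbb R^{d_i}$. Let $\mathcal L=\mathcal C-\mathcal C$.

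Inequalities in $\mathcal L$ are pointwise in every component. We call $\phi\in\mathcal L$ *positive* if every component is strictly positive away from the origin.

### 1.2 Statement of Results

Our upper bounds are all consequences of one theorem.

**Theorem 1** (Sampling with Product Weights)**.** *Fix a system of dimension $d$ and an integer $r\ge1$. Let*

$$
F(\mathbf w)=\sum_{I\subseteq[m],\ |I|\le r}\mathbf w^I f_I,\qquad f_I\in\mathcal C .
$$

*There is a vector $\mathbf w\in\{0,1,2,4,8,\dots\}^m$ with at most $\lceil 2400\,r^2d/\epsilon^2\rceil$ nonzero entries such that*

$$
(1-\epsilon)F(\mathbf 1)\le F(\mathbf w)\le(1+\epsilon)F(\mathbf 1).
$$

For $r=1$ this includes linear-size $\ell_2$ and $\ell_1$ row sampling; our interest is in $r\geq2$. We have not optimized the constant.

The absence of repeated variables is essential. By Cauchy–Schwarz, preserving both $\sum_e w_e$ and $\sum_e w_e^2$ requires at least $(1-\epsilon)^2m/(1+\epsilon)$ nonzero weights.

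**Theorem 2** (Linear-Size Motif Sparsifiers)**.** *Let $M_1,\dots,M_t$ be motifs with at most $r$ edges each. Every weighted graph on $n$ vertices has a reweighted subgraph with at most $\lceil 4800\,r^2tn/\epsilon^2\rceil$ edges that is both an $\epsilon$-cut sparsifier and an $\epsilon$-spectral sparsifier for every $M_j$.*

In particular, $O_k(n/\epsilon^2)$ edges suffice for all motifs with at most $k$ vertices simultaneously. This order is necessary for each motif on its own.

**Theorem 3** (Optimality for Every Motif)**.** *Let $M$ be a motif with $k$ vertices, let $\epsilon\le 2^{-k-2}k^{-1/2}$, and let $n$ be sufficiently large in terms of $k$ and $\epsilon$. There is an unweighted graph on $n$ vertices such that every $\epsilon$-cut sparsifier for $M$, and every $\epsilon$-spectral sparsifier for $M$, has at least*

$$
\frac{n}{128\,k^24^k\epsilon^2}
$$

*edges.*

Product weights also arise in regression, when each row is assembled from several records and the objects to be sampled are the records.

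**Theorem 4** (Relative Error Regression from Few Records)**.** *Let $\mathbf a_1,\dots,\mathbf a_N\in\mathbb R^d$ and $y_1,\dots,y_N\in\mathbb R$. Associate with row $i$ a set $I_i\subseteq[m]$ of at most $r$ records, and put*

$$
\mathcal E_p(\mathbf x;\mathbf w)=\sum_{i=1}^N\mathbf w^{I_i}\,|\mathbf a_i^{\mathrm T}\mathbf x-y_i|^p .
$$

*There is a vector $\mathbf w\ge0$ with $O(r^2d/\epsilon^2)$ nonzero entries such that, for $p\in\{1,2\}$ and all $\mathbf x$,*

$$
(1-\epsilon)\mathcal E_p(\mathbf x;\mathbf 1)\le\mathcal E_p(\mathbf x;\mathbf w)\le(1+\epsilon)\mathcal E_p(\mathbf x;\mathbf 1).
$$

#### 1.2.1 Computing the Weights

The proof of Theorem 1 is a deterministic procedure with polynomially many steps. Each step needs certain scores, which are easy to compute for quadratic forms.

**Theorem 5.** *Suppose that all components are of quadratic type, that $\epsilon$ is rational, and that the nonzero $f_I$ are given as a list of rational matrices. Then the vector in Theorem 1 can be found in deterministic polynomial time.*

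*Consequently, for fixed $k$ and rational edge weights, one can find in deterministic polynomial time a reweighted subgraph with $O_k(n/\epsilon^2)$ edges that is an $\epsilon$-spectral sparsifier for all motifs with at most $k$ vertices. It is also an $\epsilon$-cut sparsifier for those with at most three vertices.*

### 1.3 Paper Outline

Section 2 defines the scores and proves the inequalities we need for them. Section 3 proves Theorem 1. Sections 4, 5 and 6 treat motif sparsifiers, the lower bound and regression. Section 7 discusses computation.

## 2 Volume and Determinant Inequalities

We measure the room between two functions by a volume or a determinant. We need to bound this measure from below after a finite step, using only its derivative.

We will use the following elementary inequality, which follows by induction. If the real numbers $z_i$ are all nonnegative or all nonpositive, and $\sum_i z_i>-1$, then every $z_i>-1$ and

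$$
\prod_i(1+z_i)\ge 1+\sum_i z_i. \tag{1}
$$

For a continuous function $\phi>0$ on the unit sphere of $\mathbb R^d$, its *Wulff shape* is the convex body

$$
K_\phi=\{\mathbf y:\ \mathbf y^{\mathrm T}\mathbf x\le\phi(\mathbf x)\ \text{for all unit }\mathbf x\}.
$$

If $\phi$ is a difference of two support functions, then $K_\phi$ is the Minkowski difference of the corresponding sets. Let $S_K$ denote the surface area measure of a convex body $K$; it is a nonnegative measure on the sphere. We need two classical facts, found in Sections 7.5 and 5.1 of Schneider (2014). Both are immediate for $d=1$, where $S_K$ is counting measure on $\{\pm1\}$.

**Theorem 6** (Aleksandrov's variational lemma)**.** *If $\phi>0$ and $h$ are continuous on the sphere, then*

$$
\frac{d}{d\tau}\mathrm{vol}(K_{\phi+\tau h})\Big|_{\tau=0}=\int h\,dS_{K_\phi}.
$$

**Theorem 7** (Monotonicity of mixed volumes)**.** *If $h$ is the support function of a nonempty compact convex set, and $K\subseteq K'$ are convex bodies, then $\int h\,dS_K\le\int h\,dS_{K'}$.*

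Every seminorm is such a support function.

Now let $\phi\in\mathcal L$ be positive and let $h\in\mathcal L$. For a single component of seminorm type, define

$$
V(\phi)=\mathrm{vol}(K_\phi),\qquad \ell_\phi(h)=\frac1{\mathrm{vol}(K_\phi)}\int h\,dS_{K_\phi}.
$$

For a single component of quadratic type, identify forms with symmetric matrices and define

$$
V(\phi)=\det\phi,\qquad \ell_\phi(h)=\mathrm{trace}(\phi^{-1}h).
$$

For a general system, $V$ is the product and $\ell_\phi$ is the sum of these quantities over the components. We call $\ell_\phi(h)$ the *score* of $h$. If $\phi=\mathrm A^{\mathrm T}\mathrm A$ and $h=\mathbf a\mathbf a^{\mathrm T}$ for a row $\mathbf a$ of $\mathrm A$, it is the leverage score of that row.

**Lemma 8.** *Let $\phi$ be positive, in a system of dimension $d$.*

*(i) $V(\phi)>0$, and $V(\tau\phi)=\tau^dV(\phi)$ for $\tau>0$. If $\psi\in\mathcal L$ and $\psi\ge\phi$, then $V(\psi)\ge V(\phi)$.*

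*(ii) $\ell_\phi$ is linear on $\mathcal L$, and $\ell_\phi(h)\ge0$ whenever $h\ge0$.*

*(iii) Let $h\in\mathcal C$ and $\tau\in\mathbb R$ satisfy $1+\tau\ell_\phi(h)>0$. Then $\phi+\tau h$ is positive, and*

$$
V(\phi+\tau h)\ge\big(1+\tau\ell_\phi(h)\big)\,V(\phi).
$$

**Remarks.** Part (iii) holds for both signs of $\tau$. It requires $h$ to lie in $\mathcal C$, but it does not require $\phi$ to be convex.

*Proof.* Parts (i) and (ii) follow from the definitions. By (1), it is enough to prove (iii) for a single component.

For quadratic type, let $\mu_i\ge0$ be the eigenvalues of $\phi^{-1/2}h\phi^{-1/2}$. They sum to $\ell_\phi(h)$, so we may apply (1) to $z_i=\tau\mu_i$. Every $1+\tau\mu_i$ is positive, so $\phi+\tau h$ is positive definite. Moreover,

$$
\det(\phi+\tau h)=\det\phi\cdot\prod_i(1+\tau\mu_i)\ge(1+\tau\ell_\phi(h))\det\phi .
$$

For seminorm type, let $J$ be the set of $\tau$ for which $\phi+\tau h$ is positive. It is an open interval containing $[0,\infty)$. For $\tau\in J$, put $K(\tau)=K_{\phi+\tau h}$ and $v(\tau)=\mathrm{vol}(K(\tau))$. Theorem 6, applied at $\phi+\tau h$, gives

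$$
v'(\tau)=\int h\,dS_{K(\tau)} .
$$

Since $h\ge0$, the bodies $K(\tau)$ increase with $\tau$. By Theorem 7, $v'$ is nondecreasing. Hence $v$ is convex, and

$$
v(\tau)\ge v(0)+\tau v'(0)=(1+\tau\ell_\phi(h))\,v(0)\qquad\text{for }\tau\in J. \tag{2}
$$

It remains to show that $1+\tau\ell_\phi(h)>0$ implies $\tau\in J$. This is clear if $J=\mathbb R$, so suppose that $\tau_0=\inf J$ is finite. The even function $\phi+\tau_0h$ then vanishes at some pair of unit vectors $\pm\mathbf x_0$. For $\tau_0<\tau\le0$,

$$
K(\tau)\subseteq K(0)\cap\{\mathbf y:\ |\mathbf y^{\mathrm T}\mathbf x_0|\le(\tau-\tau_0)h(\mathbf x_0)\}.
$$

Thus $v(\tau)\to0$ as $\tau\downarrow\tau_0$, and (2) gives $1+\tau_0\ell_\phi(h)\le0$. Since $\ell_\phi(h)\ge0$, every $\tau$ with $1+\tau\ell_\phi(h)>0$ exceeds $\tau_0$. ∎

## 3 Product-Weight Sampling Lemmas

Let $F$ be as in Theorem 1, and put $f=F(\mathbf 1)$. In each component, the zero set of $f$ is a subspace on which every $f_I$ vanishes. All the $f_I$ therefore descend to the quotient by that subspace, and passing to the quotient does not increase $d$. The case $f=0$ is trivial, so we may assume that $f$ is positive and $d\ge1$.

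For $\mathbf w\ge0$, the contribution of the variable $e$ is

$$
h_e=\sum_{I\ni e}\mathbf w^If_I\in\mathcal C .
$$

Setting $w_e$ to zero changes $F(\mathbf w)$ by exactly $-h_e$, and doubling $w_e$ changes it by exactly $+h_e$. The degree enters only through

$$
\sum_e h_e=\sum_I|I|\,\mathbf w^If_I\le rF(\mathbf w). \tag{3}
$$

A *state* consists of weights $\mathbf w\geq 0$ and a width $\delta>0$. Its lower and upper gaps are

$$
\phi=F(\mathbf w)-(1-\delta)f,\qquad \psi=(1+\delta)f-F(\mathbf w).
$$

The state is *feasible* if both gaps are positive. Set

$$
\lambda=\frac{10d}{\epsilon},\qquad T=4r\lambda,\qquad m_0=\left\lceil\frac{3T^2}{2d}\right\rceil=\left\lceil\frac{2400\,r^2d}{\epsilon^2}\right\rceil .
$$

The algorithm is as follows. Here $s$ is the current number of nonzero weights, and $\phi$, $\psi$ and $h_e$ always refer to the current state.

1. Set $\mathbf w=\mathbf 1$ and $\delta=\epsilon/5$.
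2. If $s\le m_0$, return $\mathbf w$.
3. If $\ell_\phi(f)+\ell_\psi(f)>2\lambda$, increase $\delta$ by $1/\lambda$ (*widen*) and go to step 2.
4. Among the $e$ with $w_e>0$, choose one minimizing $\ell_\phi(h_e)+\ell_\psi(h_e)$.
5. If $\ell_\phi(h_e)-\ell_\psi(h_e)\le2T^2/s^2$, set $w_e=0$ (*delete*). Otherwise replace $w_e$ by $2w_e$ (*double*).
6. Go to step 2.

We analyze it with the following potential, defined on feasible states:

$$
\Psi=\lambda\delta-\ln\frac{V(\phi)\,V(\psi)}{V(\epsilon f/5)^2}.
$$

The initial state has $\phi=\psi=\epsilon f/5$. It is therefore feasible, with $\Psi=2d$.

**Lemma 9.** *Every feasible state has $\Psi>0$. If $\Psi\le4d$, then $\delta<\epsilon$.*

*Proof.* Put $u=5\delta/\epsilon$, so that $\lambda\delta=2du$. The gaps are positive and sum to $2\delta f$, so each is at most $2\delta f=2u\cdot(\epsilon f/5)$. By Lemma 8(i),

$$
\Psi\ge2d\,\big(u-\ln(2u)\big).
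$$

The function $u-\ln(2u)$ has its minimum $1-\ln2>0$ at $u=1$. It increases for $u\ge1$, and at $u=5$ it equals $5-\ln10>2$. Hence $\Psi\le4d$ forces $u<5$. ∎

**Lemma 10** (One-Step Lemma)**.** *Consider a feasible state with $\delta<1$ and $s>m_0$, and let $\theta=T/s$. The next state is feasible, and the change in potential satisfies*

$$
\Delta\Psi<0\ \text{ (widen)},\qquad \Delta\Psi\le3\theta^2\ \text{ (delete)},\qquad \Delta\Psi<-\theta^2\ \text{ (double)}.
$$

**Remarks.** The cost of a deletion is proportional to $1/s^2$, which is summable. This is why no factor depending on $m$ appears in Theorem 1.

*Proof.* Widening adds $f/\lambda$ to both gaps, so they stay positive. By Lemma 8(iii) and the test in step 3,

$$
\Delta\Psi\le1-\ln\left[\Big(1+\frac{\ell_\phi(f)}\lambda\Big)\Big(1+\frac{\ell_\psi(f)}\lambda\Big)\right]<1-\ln3<0 .
$$

If the algorithm does not widen, then

$$
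\begin{aligned}
\sum_e\big(\ell_\phi(h_e)+\ell_\psi(h_e)\big)
&\overset{(a)}{\le} r\big(\ell_\phi(F(\mathbf w))+\ell_\psi(F(\mathbf w))\big)\\
&\overset{(b)}{\le} 2r\big(\ell_\phi(f)+\ell_\psi(f)\big)\\
&\overset{(c)}{\le} 4r\lambda=T .
\end{aligned}
$$

Here (a) uses (3) and Lemma 8(ii); (b) uses $F(\mathbf w)\le(1+\delta)f\le2f$; and (c) holds because the test in step 3 failed. For the chosen $e$, write $a=\ell_\phi(h_e)$ and $b=\ell_\psi(h_e)$. Both are nonnegative, and

$$
a+b\le\theta\le\frac{T}{m_0}\le\frac{\epsilon}{60r}<\frac12 .
$$

Deletion replaces $(\phi,\psi)$ by $(\phi-h_e,\psi+h_e)$, and doubling replaces it by $(\phi+h_e,\psi-h_e)$. Both states are feasible by Lemma 8(iii).

We now use $-\ln(1+z)\le-z+z^2$ for $z\ge-\frac12$, together with $a^2+b^2\le\theta^2$. A deletion occurs when $a-b\le2\theta^2$, and then

$$
\Delta\Psi\le-\ln(1-a)-\ln(1+b)\le a-b+\theta^2\le3\theta^2 .
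$$

A doubling occurs when $a-b>2\theta^2$, and then

$$
\Delta\Psi\le-\ln(1+a)-\ln(1-b)\le b-a+\theta^2<-\theta^2 .
$$

∎

*Proof.* (of Theorem 1) We claim that every state reached is feasible and has $\Psi\le4d$. This holds initially. Suppose that it holds up to the current state. By Lemma 9, all widths so far are less than $\epsilon$. Lemma 10 therefore applies to every step so far and to the next one, and the next state is feasible.

Only deletions can increase $\Psi$, and there is at most one deletion for each value of $s$. The sum of all increases is at most

$$
\sum_{s>m_0}\frac{3T^2}{s^2}\le\frac{3T^2}{m_0}\le2d .
$$

Since $\Psi$ starts at $2d$, the claim follows.

Next we count the steps. There are at most $m$ deletions. There are at most $8d$ widenings, because $\delta$ starts at $\epsilon/5$ and stays below $\epsilon$. Each doubling lowers $\Psi$ by more than $T^2/m^2$. The potential starts at $2d$, gains at most $2d$ in total, and stays positive. So there are at most $4dm^2/T^2\le m^2$ doublings, and the algorithm stops after at most

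$$
m^2+m+8d \tag{4}
$$

steps.

The final state has $s\le m_0$, is feasible, and has $\delta<\epsilon$. Thus $(1-\epsilon)f\le F(\mathbf w)\le(1+\epsilon)f$. Every nonzero weight is a power of two by construction. ∎

## 4 Sampling for Motif Cuts and Laplacians

For a copy $I$ of a motif, define two functions on $\mathbb R^n$:

$$
N_I(\mathbf x)=\max_{u,v\in U(I)}|x_u-x_v|,\qquad q_I(\mathbf x)=\sum_{\{u,v\}\subseteq U(I)}(x_u-x_v)^2 .
$$

The first is a seminorm and the second is a positive semidefinite form. The value $N_I(\mathbf 1_S)$ is $1$ if the copy crosses the cut $S$, and $0$ otherwise.

*Proof.* (of Theorem 2) Use one variable for each edge of $G$. For each motif $M_j$, take two components $\mathbb R^n$, one of each type, so that $d=2tn$. In these two components, let $f_I$ equal $\mathbf c^IN_I$ and $\mathbf c^Iq_I$ if $I$ is a copy of $M_j$, and zero otherwise. The resulting polynomial $F$ has degree at most $r$.

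Let $\mathbf w$ be given by Theorem 1. Let $H$ consist of the edges with $w_e>0$, with weights $w_ec_e$. It has at most $\lceil4800\,r^2tn/\epsilon^2\rceil$ edges.

The copies of $M_j$ in $H$ are exactly the copies $I$ in $G$ with $\mathbf w^I>0$, and their weights in $H$ are $\mathbf w^I\mathbf c^I$. Hence the seminorm component of $F(\mathbf w)$ for $M_j$ takes the value $\mathrm{cut}_{H,M_j}(S)$ at $\mathbf 1_S$, and its quadratic component is $Q_{H,M_j}$. The same statements hold for $F(\mathbf 1)$ and $G$. Theorem 1 now gives both guarantees. ∎

**Remarks.** The total weight of the copies containing a vertex $v$ is $\mathrm{cut}_{G,M}(\{v\})$. So $H$ also preserves motif degrees, and it preserves every motif conductance within a factor $(1+\epsilon)/(1-\epsilon)$.

One may also charge each copy an arbitrary symmetric submodular function of $S\cap U(I)$ that vanishes on the empty set. The Lovász extension of such a function is a seminorm, and it can replace $N_I$ in the proof.

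## 5 A Lower Bound for Every Motif

We build a graph from cliques that fit together locally like a tree. A subgraph with too few edges misses many of these cliques entirely. We then construct a random cut that tends to avoid splitting the missing cliques, but looks uniformly random to every surviving copy of the motif.

We need the following existence result. The case $D=1$ is given by a star.

**Lemma 11** (Füredi *et al.* (1995))**.** *For all integers $D\ge1$, $k\ge2$ and $g\geq 1$, there is a finite bipartite graph with degree $D$ on one side, degree $k$ on the other, and no cycle of length at most $g$.*

*Proof.* (of Theorem 3) Let

$$
D=\left\lfloor\frac1{16k\,4^k\epsilon^2}\right\rfloor\ge1,\qquad \rho=\frac1{\sqrt{kD}}\ge4\cdot2^k\epsilon . \tag{5}
$$

Take a graph $B$ from Lemma 11 with $g=8k$. Call its vertices of degree $D$ *points*, and those on the other side *blocks*. For large $n$, we may take disjoint copies of $B$ so that the number $n'$ of points lies in $[n/2,n]$. There are $n'D/k$ blocks.

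Form $G$ by placing a clique on the $k$ points of each block, with both orientations of each edge in the directed case. Add $n-n'$ isolated vertices. Every edge lies in exactly one block. Let $W>0$ be the number of copies of $M$ in $G$.

Every edge of $G$ lies in the same number of copies. Indeed, a copy through an edge of a block $C$ uses only points and blocks within distance $2k$ of $C$ in $B$. This neighborhood is the same rooted tree for every $C$, and its automorphisms permute the $k$ points of $C$ arbitrarily.

Suppose that $H$ is a reweighted subgraph with fewer than $n'D/(2k)$ edges. Call a block *empty* if it contains no edge of $H$. At least half of the blocks are empty, so at least half of the edges of $G$ lie in empty blocks. Counting incidences between edges and copies shows that at least $W/2$ copies contain an edge of an empty block.

**The Random Cut.** Let $\Gamma$ be the undirected graph joining two points when they share an empty block. Its degrees are at most $D(k-1)$. With independent standard normal variables $g_v$, put

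$$
y_v=g_v+\rho\sum_{u:\ \{u,v\}\in\Gamma}g_u,\qquad S=\{v:y_v>0\}.
$$

Each $y_v$ has variance at most $2$, and all covariances are nonnegative. Neighbors in $\Gamma$ have covariance at least $2\rho$, and hence correlation at least $\rho$. Vertices at distance at least $3$ in $\Gamma$ are uncorrelated. Let $S_0$ be a uniformly random subset of $[n]$.

Consider two distinct vertices of a copy of $M$ in $H$. They are joined in $B$ by a path of length at most $2(k-1)$ that uses only nonempty blocks. If their distance in $\Gamma$ were at most $2$, they would also be joined by a path of length at most $4$ that uses only empty blocks. The two paths would yield a cycle of length at most $2k+2$, which is impossible.

The jointly Gaussian variables $y_v$ on any copy in $H$ are therefore independent. Consequently,

$$
\mathbb E[\mathrm{cut}_{H,M}(S)]=\mathbb E[\mathrm{cut}_{H,M}(S_0)],\qquad
\mathbb E[Q_{H,M}(\mathbf 1_S)]=\mathbb E[Q_{H,M}(\mathbf 1_{S_0})]. \tag{6}
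$$

**Cut Sparsifiers.** The set $S_0$ leaves a copy uncut with probability $\gamma=2^{1-k}$. To treat $S$, we use Slepian's inequality: for a centered Gaussian vector with unit variances, the probability that all coordinates are positive is nondecreasing in the correlations (Slepian, 1962). It shows that $S$ leaves every copy in $G$ uncut with probability at least $\gamma$.

For a copy containing an edge of an empty block, compare with a Gaussian vector in which that pair has correlation $\rho$ and all other pairs are uncorrelated. Both members of the pair are positive with probability

$$
\frac14+\frac{\arcsin\rho}{2\pi}\ge\frac14\Big(1+\frac{2\rho}{\pi}\Big).
$$

So such a copy is uncut with probability at least $\gamma(1+2\rho/\pi)$. At least $W/2$ copies are of this kind, and hence

$$
\mathbb E[\mathrm{cut}_{G,M}(S_0)]=(1-\gamma)W,\qquad
\mathbb E[\mathrm{cut}_{G,M}(S)]\le(1-\gamma-\gamma\rho/\pi)W .
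$$

If $H$ is an $\epsilon$-cut sparsifier, then (6) gives

$$
(1-\epsilon)(1-\gamma)\le(1+\epsilon)(1-\gamma-\gamma\rho/\pi).
$$

It follows that $\gamma\rho/\pi\le2\epsilon$, that is, $\rho\le\pi2^k\epsilon$. This contradicts (5).

**Spectral Sparsifiers.** The value $q_I(\mathbf 1_S)$ is the number of pairs in $U(I)$ separated by $S$. A pair with correlation $\eta$ is separated with probability $\frac12-\frac1\pi\arcsin\eta$. With $\kappa=k(k-1)/4$, we obtain

$$
\mathbb E[Q_{G,M}(\mathbf 1_{S_0})]=\kappa W,\qquad
\mathbb E[Q_{G,M}(\mathbf 1_S)]\le\Big(\kappa-\frac{\rho}{2\pi}\Big)W .
$$

If $H$ is an $\epsilon$-spectral sparsifier, then (6) gives $\rho/(2\pi)\le2\epsilon\kappa$. Thus $\rho\le\pi k(k-1)\epsilon\le\pi2^k\epsilon$, which again contradicts (5).

A sparsifier of either kind therefore has at least $n'D/(2k)$ edges. The stated bound follows from $n'\ge n/2$ and $D\ge1/(32k\,4^k\epsilon^2)$. ∎

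## 6 $\ell_1$ and $\ell_2$ Regression with Product Weights

Suppose that each row of a regression problem is formed from several records. For example, regression on pairwise differences has one row for each pair of observations, and a database self-join has one row for each matching tuple. If each row uses distinct records and record $e$ is given multiplicity $w_e$, then row $i$ acquires multiplicity $\mathbf w^{I_i}$. Theorem 4 says that the same construction can be run on a small weighted set of records, with nearly the same loss function.

*Proof.* (of Theorem 4) Take two components $\mathbb R^{d+1}$, one for each $p\in\{1,2\}$. In component $p$, set

$$
f_I(\mathbf x,z)=\sum_{i:\ I_i=I}|\mathbf a_i^{\mathrm T}\mathbf x-zy_i|^p .
$$

This is a seminorm for $p=1$ and a positive semidefinite form for $p=2$. Apply Theorem 1 in dimension $2(d+1)$, and evaluate at $z=1$. ∎

**Remarks.** If $\hat{\mathbf x}$ minimizes the sampled loss and $\mathbf x^*$ minimizes the original loss, then

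$$
\mathcal E_p(\hat{\mathbf x};\mathbf 1)\le\frac{\mathcal E_p(\hat{\mathbf x};\mathbf w)}{1-\epsilon}\le\frac{\mathcal E_p(\mathbf x^*;\mathbf w)}{1-\epsilon}\le\frac{1+\epsilon}{1-\epsilon}\,\mathcal E_p(\mathbf x^*;\mathbf 1).
$$

When the records come from $r$ disjoint tables, with one record from each table in every row, the loss is linear in the weights of each table. One can then sparsify the tables in turn. Theorem 4 needs no such partition.

## 7 Computing the Scores

The algorithm of Section 3 never evaluates $\Psi$. It needs only the scores of $f$ and of the $h_e$.

### 7.1 Quadratic Forms

*Proof.* (of Theorem 5) In each component, use Gaussian elimination to find a coordinate subspace complementary to the kernel of $f$, and restrict to it. This carries out the initial reduction in Section 3.

By (4), the number of steps is polynomial. Every nonzero weight has the form $2^j$ with $j\le m^2$, and $\delta=\epsilon/5+j'/\lambda$ with $j'\le8d$. The matrices $\phi$, $\psi$ and $h_e$ therefore have rational entries of polynomial bit length. Each score is a sum of terms of the form $\mathrm{trace}(\phi^{-1}h)$ or $\mathrm{trace}(\psi^{-1}h)$, so it can be computed exactly in polynomial time.

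For motifs with at most $k$ vertices, list all $O_k(n^k)$ copies and keep only the quadratic components in Section 4. If $M$ has $k'\in\{2,3\}$ vertices, then a cut that separates a copy separates exactly $k'-1$ of its pairs. Hence

$$
Q_{G,M}(\mathbf 1_S)=(k'-1)\,\mathrm{cut}_{G,M}(S),
$$

and likewise for $H$. For these motifs, the spectral guarantee implies the cut guarantee. ∎

### 7.2 Seminorms

For seminorms, the scores are integrals against the surface area measure of a Minkowski difference, and we do not know how to compute them efficiently. For cuts of motifs with four or more vertices, our results thus determine the optimal size without giving an efficient construction. The algorithm of Kapralov *et al.* (2022) is efficient in that case, at the price of polylogarithmic factors in the size. Whether $O(n/\epsilon^2)$ edges can be reached in polynomial time for these motifs remains open.
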